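# Global bifurcation of three-dimensional quasi-geostrophic patches from every discrete eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hmidi and Mateu constructed, for each $m\ge2$, one local curve of $m$-fold rotating patches of the 3D quasi-geostrophic equation near a $C^2$, equatorially symmetric body of revolution. We remove the symmetry assumption and show that each $m$ has infinitely many bifurcation points. Every eigenvalue below the essential spectrum is a bifurcation point, whatever its multiplicity. Each branch continues globally, until the rotation of the boundary fluid relative to the patch degenerates. The bifurcation theorem needs no derivative of the profile. Smooth profiles give patches that are smooth through the poles.

## 1. Introduction

Write points of $\mathbb R^3$ as $Y=(x,z)$ with $x=re^{i\theta}$, and put $G(Y)=1/(4\pi|Y|)$. The quasi-geostrophic equation is
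$$\partial_tq+\nabla_x^\perp\psi\cdot\nabla_xq=0,\qquad \psi=-G*q .$$
A *rotating patch* is a solution obtained by rotating $\mathbf 1_D$ about the $z$-axis with constant angular velocity $\Omega$. Every body of revolution $D_0=\{r<R(z),\ |z|<1\}$ is a rotating patch for all $\Omega$.

### Previous results

Rotating ellipsoids are classical [Me]. To my knowledge, the best result near a general body of revolution is that of García, Hmidi and Mateu [GHM]. They assume that $R$ is even and that

**(H)** $r_0(\phi)=R(\cos\phi)$ belongs to $C^2([0,\pi])$, and $C^{-1}\sin\phi\le r_0(\phi)\le C\sin\phi$.

For each $m\ge2$ they obtain a local curve of $m$-fold rotating patches, with radius of class $C^{1,\alpha}$ in $(\phi,\theta)$. It bifurcates at the principal eigenvalue $\Omega_m$. In [GHM, §6.1] they leave three questions open, even for spheroids: whether there are infinitely many eigenvalues, whether they are simple, and whether the non-principal ones give bifurcation. Their sequel [GHM2] gives local curves of doubly connected patches for large $m$, again from principal eigenvalues.

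For the planar Euler equation, global branches were constructed by Hassainia, Masmoudi and Wheeler [HMW]; see [Ga, Hm] for recent surveys. I know of no global bifurcation theorem for the three-dimensional problem.

### Setting

Let $I=[-1,1]$. Our standing assumption is only

**(R)** $R\in C(I)$, $R\ge0$, and $1/R\in L^p(I)$ for some $p>1$.

Condition (H) implies (R). Condition (R) also allows flat lids, edges and nowhere differentiable profiles.

Fix $m\ge2$. Let $X$ be the space of continuous real functions $u(z,\theta)$ on $I\times\mathbb T$ that are $2\pi/m$-periodic in $\theta$ and have zero $\theta$-mean. It carries the sup norm $\|\cdot\|$ and the inner product $\langle g,h\rangle=\iint R^4gh\,d\theta\,dz$. For $u>-1$ put
$$\rho=R\sqrt{1+u},\qquad D_u=\{r<\rho(z,\theta),\ |z|<1\},\qquad Y_u=(\rho e^{i\theta},z),\qquad \psi_u=-G*\mathbf 1_{D_u}.$$
The horizontal sections of $D_u$ and $D_0$ have equal areas.

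The angular velocity of the fluid is $\omega_u=r^{-1}\partial_r\psi_u$. Its boundary value $a_u=\omega_u(\rho,\theta,z)$ is continuous on $I\times\mathbb T$ by Proposition 2 below. Let
$$\mathcal O=\{(\Omega,u)\in\mathbb R\times X:\ u>-1,\ a_u>\Omega\}.$$
A *solution* is a pair in $\mathcal O$ for which
$$\Psi=\psi_u(x,z)-\psi_u(0,z)-\tfrac12\Omega r^2$$
is constant on the boundary of each horizontal section of $D_u$. The sections are then $C^1$, and the divergence theorem on each of them shows that $D_u$ is a rotating patch. A solution is *nontrivial* if $u\ne0$, that is, if $D_u$ is not axisymmetric.

We measure the distance to stagnation by
$$\sigma(\Omega,u)=\min\,(a_u-\Omega)\quad(m\ge3),\qquad \sigma(\Omega,u)=\min\big[\min(1,\sqrt{1+u})\,(a_u-\Omega)\big]\quad(m=2).$$
Thus $\sigma$ is the infimum of the relative azimuthal speed $\partial_r\Psi(Y_u)$ divided by $\rho$, or by $\max(\rho,R)$ when $m=2$.

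Let $\nu(z)=a_0$ and $\kappa=\min\nu$. On the mode $h(z)e^{in\theta}$, the linearized equation is $L_nh=\Omega h$ in $C(I)$, where $L_n=\nu-K_n$ and
$$K_nh(z)=\frac1{R(z)^2}\int_IG_n(z,\zeta)R(\zeta)^2h(\zeta)\,d\zeta,\qquad G_n=\int_0^{2\pi}G\big(R(z)-R(\zeta)e^{i\eta},z-\zeta\big)\cos n\eta\,d\eta .$$
This is the operator of [GHM] conjugated by $R$. Its essential spectrum is $\nu(I)$. Put
$$d(\Omega)=\sum_{j\ge1}\dim\ker(L_{jm}-\Omega),\qquad \Sigma_m=\{\Omega<\kappa:\ d(\Omega)>0\},$$
$$\mathcal S=\{\text{nontrivial solutions}\}\cup(\Sigma_m\times\{0\}).$$

### New results

**Theorem A.** Assume (R), and let $m\ge2$ and $\Omega_*<\kappa$. Then $(\Omega_*,0)$ is a limit of nontrivial solutions if and only if $\Omega_*\in\Sigma_m$. In that case the following hold.

1. **Global continuation.** Let $\mathcal C$ be the connected component of $(\Omega_*,0)$ in $\mathcal S$. The infimum of $\sigma$ over the nontrivial points of $\mathcal C$ is $0$. All these points satisfy $0<\Omega<\frac12$.
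2. **Multiplicity.** For every small $\varepsilon>0$ there are at least $d(\Omega_*)$ solutions with $\langle u,u\rangle=\varepsilon^2$, no two related by a rotation. They tend to $(\Omega_*,0)$ as $\varepsilon\to0$. If $d(\Omega_*)=1$, a continuous curve of solutions bifurcates.
3. **The principal branch.** Suppose $\Omega_*=\Omega_m$ is the lowest eigenvalue of $L_m$. Then $d(\Omega_m)=1$. There is a connected set $\mathcal C^+\subset\mathcal C$ containing $(\Omega_m,0)$, with $\inf_{\mathcal C^+}\sigma=0$. At all its other points $\rho$ is even in $\theta$, and $\partial_\theta\rho<0$ wherever $0<\theta<\pi/m$ and $R>0$. If $u\to0$ along $\mathcal C^+$, then $\Omega\to\Omega_m$. Hence stagnation is approached at amplitudes bounded away from zero.

**Theorem B.** Let $n\ge2$.

1. Under (H), $L_n$ has infinitely many eigenvalues below $\kappa$, and they accumulate at $\kappa$.
2. If $R$ is Lipschitz and positive on $I$, as for a cylinder, then $L_n$ has at least one eigenvalue below $\kappa$.
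3. If $R=R_0\sqrt{1-z^2}$, the eigenfunctions are $R^{-2}P_\ell^n(z)$, $\ell\ge n$. The eigenvalues are simple if $R_0\le1$. If $R_0>1$, they are simple within each parity class in $z$. For the unit ball they are $\frac13-\frac1{2\ell+1}$.

**Theorem C.** Under (H), for every solution $\partial D_u$ is a $C^2$ surface, poles included, and $\rho(\cos\phi,\theta)\in C^{1,\alpha}([0,\pi]\times\mathbb T)$ for all $\alpha<1$. If also $R^2\in C^\infty(I)$, then $\partial D_u$ is $C^\infty$.

So under (H) alone, **every $m\ge2$ has infinitely many bifurcation points, and the bifurcation from each is global.** This contains Theorem 1.1 of [GHM] and answers the questions in their §6.1. For the ball at $\Omega=\frac13-\frac1{2\ell+1}$, $\ell\ge2$, we obtain an $m$-fold curve for every $\ell/2<m\le\ell$, whereas [GHM] gives $m=\ell$. If $R$ is even, the proof of Theorem A also works among functions even in $z$.

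We fix the areas of the sections, whereas [GHM] fixes their mean radii. The branches are connected sets in $\mathbb R\times X$. We do not claim that they are differentiable curves, that different branches are disjoint, or that a limiting patch exists. The separation of variables in Theorem B(3) is classical; see [MUS] for its use in this model.

## 2. The equation in a space of continuous functions

The first lemma uses the cancellation due to $m$-fold symmetry, in the spirit of [EJ].

**Lemma 1.** Let $b>0$, $t\ne0$ and $r=|x|$. The following hold with an absolute constant $C$.

(a) If $B\subset\mathbb R^2$ is bounded, measurable, $m$-fold symmetric and contains $\{|y|<b\}$, then
$$\Big|\nabla_x\int_BG(x-y,t)\,dy\Big|\le Cr\,(b|t|)^{-1/2}.$$

(b) If $\varrho\ge b$ and $|h|\le1$ are continuous $2\pi/m$-periodic functions of $\eta$, then
$$\Big|\int_0^{2\pi}\big[G(x-\varrho e^{i\eta},t)-G(\varrho e^{i\eta},t)\big]h\,d\eta\Big|\le C\frac{r^2}{b^2}(b|t|)^{-1/2}.$$

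*Proof.* (a) Let $s=\max(b,2r)$. By symmetry, the potential of $B\cap\{|y|\ge s\}$ has zero gradient at $x=0$. This part therefore contributes at most
$$Cr\int_{|y|\ge s}(|y|+|t|)^{-3}dy\le \frac{Cr}{b+|t|}.$$
If $2r\le b$, the rest of $B$ is the disc of radius $b$. By the divergence theorem it contributes at most
$$\int_{|y|=b}|G(x-y,t)-G(y,t)|\le \frac{Crb}{(b+|t|)^2}.$$
If $2r>b$, the rest contributes at most $C|t|^{-1/2}\int_{|w|\le3r}|w|^{-3/2}dw\le C(r/|t|)^{1/2}$. Each of these bounds is at most $Cr(b|t|)^{-1/2}$.

(b) If $2r\le b$, the linear Taylor term in $x$ cancels by symmetry, and the remainder is at most $Cr^2(b+|t|)^{-3}$. If $2r>b$, then $|x-\varrho e^{i\eta}|\ge b|\sin\frac{\theta-\eta}2|$. Both values of $G$ are then at most $C(b|t||\sin\frac{\theta-\eta}2|)^{-1/2}$, which is integrable in $\eta$. ∎

Write $\bar h$ for the $\theta$-mean and $Ph=h-\bar h$. Put $\underline u=\min(1+u)$ and $\mathcal U_\Lambda=\{u\in X:\Lambda^{-1}<1+u<\Lambda\}$. Define
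$$S_uh(Y)=\iint G\big(Y-Y_u(\zeta,\eta)\big)R(\zeta)^2h(\zeta,\eta)\,d\eta\,d\zeta .$$

**Proposition 2.**

(i) We have $|\nabla_x\psi_u|\le C\underline u^{-1/4}r$. As a function of $(r,\theta,z)$, $r^{-1}\nabla_x\psi_u$ extends to $r=0$. It is Hölder continuous on bounded sets, uniformly for $u\in\mathcal U_\Lambda$, and depends continuously on $u$ in the sup norm.

(ii) The map
$$N(u)=P\int_0^{1+u}\omega_u(R\sqrt s,\theta,z)\,ds$$
is $C^1$ from $\{u\in X:u>-1\}$ to $X$. Its derivative is $N'(u)h=P(a_uh)-\mathcal K_uh$, where $\mathcal K_u$ is compact and $\mathcal K_uh=R^{-2}P[(S_uh)(Y_u)]$ wherever $R>0$.

(iii) The energy $\mathcal E(u)=2\int_{D_u}\psi_u$ satisfies $\mathcal E'(u)h=\langle N(u),h\rangle$.

*Proof.* Hölder's inequality gives
$$\sup_z\int_{I\cap\{|z-\zeta|<\varepsilon\}}\big(R(\zeta)|z-\zeta|\big)^{-1/2}d\zeta\le C\varepsilon^{\gamma},\qquad\gamma=\frac{p-1}{2p}.\tag{1}$$
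Lemma 1(a) on each section, with $b=\underline u^{1/2}R(\zeta)$, now gives the bound in (i).

Replace $G(x,t)$ by the smooth kernel $G(x,t)\chi(t/\varepsilon)$. Here $\chi$ is smooth and even, $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ outside $(-1,1)$. Mark the resulting objects with a superscript $\varepsilon$.

For $u\in\mathcal U_\Lambda$ and $\|h\|\le1$, the spatial derivatives of order $j$ of $\psi_u^\varepsilon$ and $S_u^\varepsilon h$ are $O(\varepsilon^{-1-j})$. The map $u\mapsto\psi_u^\varepsilon$ is $C^1$ into each $C^j$, with derivative $-\frac12S_u^\varepsilon$. By symmetry both functions have zero horizontal gradient on the axis. For such a function $f$,
$$\frac{\nabla_xf}r=\int_0^1\nabla_x^2f(sx,z)e^{i\theta}ds,\qquad \frac{f(x,z)-f(0,z)}{r^2}=\int_0^1(1-s)\nabla_x^2f(sx,z)[e^{i\theta},e^{i\theta}]\,ds.\tag{2}$$
Hence $r^{-1}\nabla_x\psi_u^\varepsilon$ has Lipschitz constant $O(\varepsilon^{-4})$ on bounded sets. Direct differentiation gives (ii) and (iii) for the smooth kernel, with
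$$\mathcal K_u^\varepsilon h=P\Big[(1+u)\,\frac{S_u^\varepsilon h(Y_u)-S_u^\varepsilon h(0,z)}{\rho^2}\Big].$$
This operator is compact by (2) and the Arzelà–Ascoli theorem.

By Lemma 1 and (1), uniformly on $\mathcal U_\Lambda$,
$$\sup r^{-1}|\nabla_x(\psi_u-\psi_u^\varepsilon)|+\|\mathcal K_u-\mathcal K_u^\varepsilon\|\le C_\Lambda\varepsilon^\gamma .$$
These estimates hold first on the dense sets $\{r>0\}$ and $\{R>0\}$, and so define the continuous extensions. Optimizing $\varepsilon$ gives the Hölder continuity. Moreover $\mathcal E^\varepsilon$, $N^\varepsilon$ and $(N^\varepsilon)'$ converge uniformly on $\mathcal U_\Lambda$, so the other assertions pass to the limit. ∎

Since $2R^{-2}\Psi(Y_u)=\int_0^{1+u}(\omega_u(R\sqrt s,\theta,z)-\Omega)\,ds$, the solutions are exactly the zeros in the open set $\mathcal O$ of
$$F(\Omega,u)=N(u)-\Omega u .$$
We record four facts.

**(F1)** If $b\ge\delta>0$ is continuous and $2\pi/m$-periodic in $\theta$, then $h\mapsto P(bh)$ is invertible on $X$, with inverse of norm at most $2/\delta$. Indeed, the inverse is $g\mapsto(g-c)/b$ with $c=\overline{g/b}\big/\overline{1/b}$. The same holds for each fixed $z$.

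**(F2)** For a solution, the scalar implicit function theorem gives
$$\partial_\theta u=-2(1+u)\,\frac{(r^{-2}\partial_\theta\psi_u)(Y_u)}{a_u-\Omega}\in X.\tag{3}$$

**(F3)** The operator $L=N'(0)=\nu-\mathcal K_0$ is symmetric and acts as $L_n$ on the $n$-th mode. Compactness of $\mathcal K_0$ shows that each $K_{jm}$ is compact and that $\|K_{jm}\|\to0$. For $\Omega<\kappa$, $L-\Omega$ is Fredholm of index zero, with kernel of dimension $2d(\Omega)$. By the analytic Fredholm theorem, $\Sigma_m\cap(-\infty,\kappa-\delta]$ is finite for each $\delta>0$.

**(F4)** Suppose nontrivial solutions $(\Omega_k,u_k)$ converge to $(\Omega,0)$ with $\Omega<\kappa$. Then $h_k=u_k/\|u_k\|$ satisfies $h_k=(\nu-\Omega)^{-1}\mathcal K_0h_k+o(1)$. A subsequence therefore converges to a unit vector in $\ker(L-\Omega)$.

Fact (F4) proves the "only if" part of Theorem A. It also shows that $\mathcal S$ is closed in $\mathcal O$.

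## 3. A priori bounds

**Lemma 3.** Every nontrivial solution has $0<\Omega<\frac12$.

*Proof.* The lower bound is an infinitesimal form of the Steiner symmetrization argument of [GPSY]. Cut $D=D_u$ into maximal chords parallel to the $x_1$-axis. Let $\xi(Y)$ be the $x_1$-coordinate of the midpoint of the chord through $Y$. Since $\Psi$ takes equal values at the two ends of each chord,
$$0=\int_D\xi\,\partial_1\Psi=\frac1{8\pi}\iint_{D\times D}\big(\xi(Y)-\xi(Y')\big)\frac{x_1-x_1'}{|Y-Y'|^3}-\Omega\int_D\xi^2 .$$
Take two chords on distinct lines, with $\xi-\xi'=c$. The integral of $(x_1-x_1')|Y-Y'|^{-3}$ over them has the form
$$\int_0^\infty k(s)\,[w(s-c)-w(s+c)]\,ds .$$
Here $k>0$, and $w$ is the convolution of the indicators of two centred intervals. Since $w$ is even, compactly supported and nonincreasing in $|s|$, this integral has strictly the sign of $c$.

If $\Omega\le0$, it follows that $\xi$ is constant almost everywhere. The constant is zero because $\int_D\xi=\int_Dx_1=0$. So $D$ is symmetric in $x_1$. The same holds in every horizontal direction, and hence $u=0$.

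For the upper bound, $\Psi$ has positive outward normal derivative on the boundary of each section. Green's formula on almost every section, followed by Plancherel's theorem, gives $2\Omega|D|<\int_D\Delta_x\psi_u\le|D|$. ∎

**Lemma 4.** For every $\delta>0$ the set $\mathcal S\cap\{\sigma\ge\delta\}$ is compact.

*Proof.* It has finitely many trivial points, so consider the nontrivial ones. We first show that
$$|\partial_\theta\psi_u|\le C_\delta r^2.\tag{4}$$

Let $m=2$. At a minimum point of $u$, Lemma 3 and Proposition 2(i) give $\delta\le\underline u^{1/2}a_u\le C\underline u^{1/4}$. So $\underline u$ is bounded below, and (4) follows from Proposition 2(i).

Let $m\ge3$. The points $Y'$ with $|Y'-(0,z)|\le2r$ contribute at most $Cr^2$ to $\partial_\theta\psi_u$. For the other points, average $G((x,z)-Y')$ over the $m$ rotations of $Y'$. The Taylor polynomial of degree two in $x$ of this average is radial. Its $\theta$-derivative is therefore $O(r^3|Y'-(0,z)|^{-4})$, which integrates to $O(r^2)$.

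By (3) and (4), $\partial_\theta\log(1+u)$ is uniformly bounded. Each $u(z,\cdot)$ has a zero. Hence the functions $u$ lie in a fixed $\mathcal U_\Lambda$ and are uniformly Lipschitz in $\theta$.

For equicontinuity in $z$, put
$$\Phi(v,\theta,z)=\int_0^{1+v}\big(\omega_u(R(z)\sqrt s,\theta,z)-\Omega\big)ds .$$
By Proposition 2(i), there is a uniform $\tau>0$ such that $\partial_v\Phi\ge\delta/2$ for $|v-u(z,\theta)|\le\tau$. Write $v=u(z,\cdot)$ and $v'=u(z',\cdot)$. The equation gives
$$P[\Phi(v',\cdot,z)-\Phi(v,\cdot,z)]=P[\Phi(v',\cdot,z)-\Phi(v',\cdot,z')].$$
As long as $\max|v'-v|\le\tau$, (F1) and Proposition 2(i) yield
$$\max_\theta|u(z',\theta)-u(z,\theta)|\le C\big(|z-z'|+|R(z)-R(z')|\big)^{\gamma'}\tag{5}$$
with uniform constants $C,\gamma'>0$. For $|z-z'|$ below a uniform threshold, the right side is less than $\tau$. By continuity in $z'$, (5) then holds throughout that range. The Arzelà–Ascoli theorem and the closedness of $\mathcal S$ in $\mathcal O$ finish the proof. ∎

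## 4. Global continuation: proof of Theorem A(1)

Ordinary degree theory does not detect eigenvalues of even multiplicity. We add an artificial parameter, as is done for periodic orbits of conservative systems [AY], and count orbits of the rotation group. The count is a form of the $S^1$-degree (see [IV]), and we carry it out directly.

Suppose that $\inf_{\mathcal C}\sigma>0$. By Lemma 4, $\mathcal C$ is a compact component of the locally compact space $\mathcal S$. It therefore lies in a compact, relatively open set $\mathcal Z\subset\mathcal S$. This set is rotation invariant, because orbits are connected. It contains finitely many trivial points $(\Omega^j,0)$, one of which is $(\Omega_*,0)$.

**Step 1: the second parameter.** Define the bounded operator $J$ on $X$ by $Je^{in\theta}=i\,\mathrm{sgn}(n)e^{in\theta}$ for $|n|\le M$, and $Je^{in\theta}=0$ otherwise.

By (F4), the vectors $u/\|u\|$ coming from nontrivial points of $\mathcal Z$ form a relatively compact set. We can therefore fix $M$ so large that $Ju\ne0$ at all these points. We also require $\|K_n\|<\frac12(\kappa-\max_j\Omega^j)$ for all modes $n>M$.

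Write $\lambda=\Omega+i\mu$, and regard $\mathcal Z$ as a subset of $\mathbb C\times X$. In a small uniform neighbourhood $V$ of $\mathcal Z$, consider
$$F(\Omega,u)=\mu Ju.\tag{6}$$
Since $Ju$ is a trigonometric polynomial in $\theta$, a solution of (6) has $\partial_\theta u\in X$, as in (F2). Rotation invariance of $\mathcal E(u)$ and of $\langle u,u\rangle$ gives
$$0=\langle F(\Omega,u),\partial_\theta u\rangle=\mu\langle Ju,\partial_\theta u\rangle .$$
By Parseval's identity, the last inner product is positive unless $Ju=0$. So $\mu Ju=0$ and $F(\Omega,u)=0$. If $u\ne0$, then $(\Omega,u)\in\mathcal Z$, so $Ju\ne0$ and $\mu=0$. Thus *all solutions of (6) in $V$ with $u\ne0$ lie in $\mathcal Z$.*

**Step 2: a compact fixed point problem.** For a continuous $m$-fold symmetric function $\omega$ on a large set $[0,r_1]\times\mathbb T\times I$, put
$$\mathcal G(\lambda,\omega,v)=P\int_0^{1+v}\omega(R\sqrt s,\theta,z)\,ds-\Omega v-\mu Jv .$$
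Shrink $V$ and choose $\tau>0$ small. For $(\lambda,u)\in V$ and $v,v'$ within $\tau$ of $u$,
$$\mathcal G(\lambda,\omega_u,v)-\mathcal G(\lambda,\omega_u,v')=P[b(v-v')]-\mu J(v-v'),\tag{7}$$
where $b$ is an average of $\omega_u-\Omega$ and has a uniform positive lower bound. By (F1) and the smallness of $\mu$, the operator on the right is invertible. So $\mathcal G(\lambda,\omega_u,\cdot)$ has at most one zero within $\tau$ of $u$.

Apply the implicit function theorem at the points $(\Omega,\omega_u,u)$ with $(\Omega,u)\in\mathcal Z$. After shrinking $V$ again, this zero exists; call it $T(\lambda,u)$. On each set of a finite cover of $V$, it is a continuous function of $(\lambda,\omega_u)$, defined on a closed ball. The functions $\omega_u$ form a relatively compact family by Proposition 2(i). Hence $T$ is continuous and compact. It commutes with rotations by uniqueness, and its fixed points are the solutions of (6).

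Taking $v=u$ and $v'=T(\lambda,u)$ in (7) gives, uniformly for $\lambda$ near $\Omega^j$,
$$u-T(\lambda,u)=A(\lambda)u+o(\|u\|),\qquad A(\lambda)=1-(\nu-\Omega-\mu J)^{-1}\mathcal K_0.\tag{8}$$
Identify $\mathrm{Re}(h(z)e^{in\theta})$, $n>0$, with $h\in C(I;\mathbb C)$. On this mode $A(\lambda)$ equals
$$1-(\nu-\lambda)^{-1}K_n\quad(n\le M),\qquad 1-(\nu-\Omega)^{-1}K_n\quad(n>M).$$
Choose small discs $\Delta_j\subset\mathbb C$ centred at the $\Omega^j$, with disjoint closures. On them, $\|(\nu-\Omega)^{-1}K_n\|<1$ for $n>M$. The eigenvalues of $L_n$ are real, so $A(\lambda)$ is injective, hence invertible, on $\partial\Delta_j$.

Let $U$ be the union of the sets $\Delta_j\times\{\|u\|<\eta\}$, with $\eta$ small, and a much smaller uniform neighbourhood of the rest of $\mathcal Z$. Then $U$ is bounded, open and invariant, and $\mathcal Z\subset U\subset\overline U\subset V$. For small $\varepsilon>0$:

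- $U\cap\{\|u\|=\varepsilon\}=\bigcup_j\Delta_j\times\{\|u\|=\varepsilon\}$.
- $\|u-T(\lambda,u)\|$ has a positive lower bound on $\partial U\cap\{\|u\|\ge\varepsilon\}$, by Step 1 and compactness of $T$.
- On $\partial\Delta_j\times\{\|u\|=\varepsilon\}$, the remainder in (8) has norm at most $\frac14\|A(\lambda)u\|$.

**Step 3: reduction to finite dimensions.** Let $\Pi$ be a Fejér mean in $\theta$ composed with piecewise linear interpolation in $z$. These operators have finite rank, have norm at most one, commute with rotations, and tend strongly to the identity under refinement. The range $E=\bigoplus_nE_n$ is a space $\mathbb C^s$ on which rotations act with positive weights $k_1,\dots,k_s$.

Put $f=u-\Pi T$ and $A^\Pi=1-\Pi(1-A)$. Since $1-A$ is compact, $A^\Pi\to A$ in norm, uniformly on each $\overline\Delta_j$. For fine $\Pi$, the map $f$ has no zero on $\partial U\cap\{\|u\|\ge\varepsilon\}$. Also, the linear homotopy from $f$ to $A^\Pi(\lambda)u$ has no zero on $\partial\Delta_j\times\{\|u\|=\varepsilon\}$.

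Let $w_{jn}$ be the winding number of $\det(A^\Pi(\lambda)|_{E_n})$ along $\partial\Delta_j$. It is zero for $n>M$. For $n\le M$ the determinant is holomorphic, so $w_{jn}\ge0$.

At least one $w_{jn}$ is positive when $\Pi$ is fine. To see this, take $\Omega^j=\Omega_*$, and take $n$ with $\ker(L_n-\Omega_*)\ne0$; necessarily $n\le M$. If $w_{jn}=0$, then $1-\Pi(\nu-\lambda)^{-1}K_n$ is invertible on $C(I;\mathbb C)$ for all $\lambda\in\overline\Delta_j$. Its inverse is bounded on $\partial\Delta_j$ independently of $\Pi$. By the maximum principle the same bound holds at $\Omega_*$. For fine $\Pi$ this contradicts $\ker(L_n-\Omega_*)\ne0$.

**Step 4: counting zeros.** For $y$ in the unit sphere $S^{2s-1}\subset\mathbb C^s$, let $\beta(y)\in E$ be the vector $(y_1^{k_1},\dots,y_s^{k_s})$ divided by its $X$-norm. The map $\beta$ carries the free action $y\mapsto e^{i\alpha}y$ to the rotation action. So, for $t\ge\varepsilon$,
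$$(\lambda,y)\mapsto f(\lambda,t\beta(y)),\qquad(\lambda,t\beta(y))\in U,$$
defines a section of the complex rank $s$ bundle $(S^{2s-1}\times E)/S^1$ over an open subset of $\mathbb C\times\mathbb{CP}^{s-1}$. The base also has complex dimension $s$.

The zeros, for all $t\ge\varepsilon$ together, form a compact subset of the domain. Hence the algebraic number of zeros is independent of $t$. It is zero for large $t$, because $U$ is bounded.

At $t=\varepsilon$ the domain is $\bigcup_j\Delta_j\times\mathbb{CP}^{s-1}$. The count depends only on the homotopy class of the nonvanishing section over the boundary. Loops in $GL(E_n)$ are classified by the winding number of the determinant. By Step 3, over $\Delta_j$ we may therefore replace the section by
$$\big(p_1(\lambda)y_1^{k_1},\dots,p_s(\lambda)y_s^{k_s}\big),\qquad p_l(\lambda)=(\lambda-\lambda_l)^{e_l}.$$
Here the $\lambda_l\in\Delta_j$ are distinct. The exponent $e_l$ equals $w_{jn}$ for one coordinate of each $E_n$, and is zero for the others.

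This section has one zero for each $l$ with $e_l>0$, at $\lambda=\lambda_l$ and the $l$-th coordinate point of $\mathbb{CP}^{s-1}$. In the affine chart $y_l=1$, its multiplicity is $e_l\prod_{i\ne l}k_i>0$. The total count is thus positive, a contradiction.

Hence $\inf_{\mathcal C}\sigma=0$, and in particular $\mathcal C$ is not a single point. Since $\Sigma_m$ is discrete, every trivial point of $\mathcal C$ is a limit of nontrivial points of $\mathcal C$. Together with Lemma 3, this proves A(1) and the "if" part of Theorem A. ∎

## 5. Multiplicity: proof of Theorem A(2)

We use the classical variational reduction of Böhme and Marino. We also use the following consequence of the $S^1$-index theory of [FR]: a $C^1$ function on $S^{2d-1}$, invariant under a linear circle action without fixed points on the sphere, has at least $d$ critical orbits.

Let $E_*=\ker(L-\Omega_*)$, of dimension $2d$ with $d=d(\Omega_*)$. Let $Q$ be the orthogonal projection onto $E_*$. By (F3), $L-\Omega_*$ is invertible on $\ker Q$. Write $N(u)=Lu+\mathcal M(u)$, so that $\mathcal M(0)=0$ and $\mathcal M'(0)=0$.

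For small $v\in E_*$ and $\Omega$ near $\Omega_*$, the implicit function theorem solves
$$(L-\Omega)w+(1-Q)\mathcal M(v+w)=0$$
for a $C^1$ function $w(\Omega,v)\in\ker Q$. Uniformly in $\Omega$ as $v\to0$, we have $w=o(|v|)$, $\partial_\Omega w=o(|v|)$ and $D_vw=o(1)$.

For $v\ne0$, the equation $\langle F(\Omega,v+w),v\rangle=0$ reads
$$\Omega=\Omega_*+\Gamma(\Omega,v),\qquad\Gamma=\frac{\langle\mathcal M(v+w),v\rangle}{\langle v,v\rangle}.$$
The quantities $\Gamma$, $\partial_\Omega\Gamma$ and $|v|D_v\Gamma$ are $o(1)$. So there is a unique solution $\Omega(v)$ near $\Omega_*$. It is $C^1$ for $v\ne0$, tends to $\Omega_*$, and satisfies $|v|D\Omega(v)=o(1)$.

The map $u(v)=v+w(\Omega(v),v)$ is equivariant, and its derivative tends to the inclusion $E_*\to X$. For small $\varepsilon$, the set $M_\varepsilon=\{v:\langle u(v),u(v)\rangle=\varepsilon^2\}$ is therefore an invariant $C^1$ radial graph over a sphere. Thus $\mathcal E(u(v))$ has at least $d$ critical orbits on $M_\varepsilon$.

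At a critical point, $F=F(\Omega(v),u(v))$ lies in $E_*$. For $\xi$ tangent to $M_\varepsilon$ we have $\langle u,Du\,\xi\rangle=0$, and so
$$0=\langle N(u),Du\,\xi\rangle=\langle F,Du\,\xi\rangle=\langle F,\xi\rangle .$$
Also $\langle F,v\rangle=0$, and $v$ is transversal to $M_\varepsilon$. Hence $F=0$.

If $d=1$, restrict to functions even in $\theta$. The kernel is then one-dimensional and meets the range trivially, and $\partial_\Omega\partial_uF=-1$. The Crandall–Rabinowitz theorem [CR] gives the curve. ∎

## 6. The spectrum: proof of Theorem B

We use two classical results.

**Krein's theorem** [Kr]. Let a compact operator on a Banach space be symmetric for a continuous inner product. Then it extends to a compact self-adjoint operator on the Hilbert completion, and all eigenvectors with nonzero eigenvalue lie in the original space.

**Single layer regularity** [Mi]. Let $D$ be a bounded $C^{j,\alpha}$ domain in Euclidean space, with $j\ge1$ and $0<\alpha<1$. The single layer potential of a $C^{j-1,\alpha}$ density belongs to $C^{j,\alpha}(\overline D)$.

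By Krein's theorem, $K_n$ is compact and self-adjoint on $H=L^2(I,R^4dz)$. So the essential spectrum of $L_n$ on $H$ is $\nu(I)$. For $\Omega<\kappa$, apply the theorem also to $(\nu-\Omega)^{-1}K_n$ with the weight $(\nu-\Omega)R^4$. This shows that eigenfunctions of $L_n$ with eigenvalue below $\kappa$ are continuous. We may therefore use the min–max principle in $H$.

**Proof of B(1).** The divergence theorem gives
$$\partial_r\psi_0=\iint G(r-Re^{i\eta},z-\zeta)\,R\cos\eta\,d\eta\,d\zeta,\qquad R=R(\zeta).$$
Integrate by parts in $\eta$. For $\mathbf x\in\mathbb R^4$ with $|\mathbf x|=r$, this gives
$$\omega_0(r,z)=\frac1{4\pi}\iint\frac{R^2\sin^2\eta\;d\eta\,d\zeta}{|(r-Re^{i\eta},z-\zeta)|^3}=\frac1{8\pi^2}\int_I\int_{S^3}\frac{R^2\,d\mathbf e\,d\zeta}{|(\mathbf x-R\mathbf e,z-\zeta)|^3}.$$
This is a single layer potential on the hypersurface $\{|\mathbf x|=R(z)\}\subset\mathbb R^5$. Under (H) the hypersurface is $C^2$, and the density $\sin\phi\big/\big(r_0\sqrt{r_0'^2+\sin^2\phi}\big)$ is Lipschitz. Hence $\nu$ is $C^1$ on this closed hypersurface. At a minimum point $z_0=\cos\phi_0$, even if it is a pole,
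$$\nu(\cos\phi)-\kappa=o(|\phi-\phi_0|).\tag{9}$$
(Compare [GHM, Proposition 4.1].)

Fix $k$ and a $k$-dimensional space $\mathcal B\subset C_c^\infty(1,2)$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on a sufficiently large interval about $0$. For $b\in\mathcal B$ put
$$\varphi=\begin{cases}b\big(\frac{z-z_0}\varepsilon\big)\chi\big(\frac{r-R(z_0)}\varepsilon\big)\cos n\theta,&|z_0|<1,\\[3pt] b\big(\frac r\varepsilon\big)\chi\big(\frac{z-z_0}\varepsilon\big)\cos n\theta,&|z_0|=1.\end{cases}$$
Let $h=R^{-2}\varphi(Y_0)$. In the first case, $\langle h,h\rangle\asymp\varepsilon\|b\|^2$ and $\int|\nabla\varphi|^2\le C\|b\|^2$. In the second, $|dz|\asymp r\,dr$ along the boundary, so $\langle h,h\rangle\asymp\varepsilon^2\|b\|^2$ and $\int|\nabla\varphi|^2\le C\varepsilon\|b\|^2$.

The distribution $-\Delta S_0h$ is the boundary measure $\varphi\,d\theta\,dz$. In both cases the Cauchy–Schwarz inequality gives
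$$\langle\mathcal K_0h,h\rangle=\int_{\mathbb R^3}|\nabla S_0h|^2\ge\frac{\langle h,h\rangle^2}{\int|\nabla\varphi|^2}\ge c\,\varepsilon\langle h,h\rangle .$$
By (9), $\langle(\nu-\kappa)h,h\rangle=o(\varepsilon)\langle h,h\rangle$. So for small $\varepsilon$, $L_n-\kappa$ is negative definite on a $k$-dimensional space. Since $k$ is arbitrary, B(1) follows.

**Proof of B(2).** Heine's formula for the toroidal Legendre function gives
$$G_n(z,\zeta)=\frac1{2\pi\sqrt{R(z)R(\zeta)}}\int_0^\infty\big(\xi+\sqrt{\xi^2-1}\cosh t\big)^{-n-1/2}dt,\qquad \xi=\frac{R(z)^2+R(\zeta)^2+(z-\zeta)^2}{2R(z)R(\zeta)}.\tag{10}$$
So $G_n\ge c>0$ when $R$ is positive on $I$.

Take $h=(\nu-\kappa+\varepsilon)^{-1}$. Then $((L_n-\kappa)h,h)_H\le C\int h-c(\int h)^2$. The gradient $\nabla\psi_0$ is log-Lipschitz, and hence so is $\nu$. Therefore $\int h\to\infty$ as $\varepsilon\to0$, and the form becomes negative.

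**Proof of B(3).** Put $e=R_0^2-1$. Use the confocal coordinates
$$r=\sqrt{(t^2+e)(1-y^2)},\qquad z=ty,\qquad t>t_0=\sqrt{\max(-e,0)}.$$
The boundary is $t=1$, and the flux element there is $(t^2+e)\,\partial_t(\cdot)\,dy\,d\theta$. The interior harmonics are $E_\ell(t)P_\ell^n(y)\cos n\theta$, where
$$E_\ell=(t^2+e)^{n/2}\,\partial_t^{\ell+n}(t^2+e)^\ell,\qquad \big((t^2+e)E_\ell'\big)'=\Big(\ell(\ell+1)-\frac{en^2}{t^2+e}\Big)E_\ell,$$
and $E_\ell>0$ for $t>t_0$. The decaying exterior harmonics have radial factor $E_\ell(t)\int_t^\infty\frac{ds}{(s^2+e)E_\ell(s)^2}$.

Match the two at $t=1$ and compute the jump of the flux. The result is
$$\int_IG_n(z,\zeta)P_\ell^n(\zeta)\,d\zeta=\beta_{\ell,n}P_\ell^n(z),\qquad\beta_{\ell,n}=\int_1^\infty\frac{E_\ell(1)^2}{E_\ell(t)^2}\,\frac{dt}{t^2+e}.$$
Since $\nu R=\int G_1R\,d\zeta$, we have $\nu\equiv\beta_{1,1}$. The functions $R^{-2}P_\ell^n$ form an orthogonal basis of $H$, with eigenvalues $\beta_{1,1}-\beta_{\ell,n}$. For $e=0$ we get $\beta_{\ell,n}=1/(2\ell+1)$.

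For $k>\ell$, the Wronskian $(t^2+e)(E_k'E_\ell-E_kE_\ell')$ is strictly increasing on $(t_0,\infty)$. It vanishes at $t_0$ if $e\le0$. By parity it also vanishes there if $e>0$ and $k-\ell$ is even. In these cases $E_k/E_\ell$ is strictly increasing, so $\beta_{k,n}<\beta_{\ell,n}$. ∎

## 7. The principal branch: proof of Theorem A(3)

By (10), $G_n$ is positive and strictly decreasing in $n$. Replacing $h$ by $|h|$ in the Rayleigh quotient shows that every eigenfunction for $\Omega_m$ has one sign. So, as in [GHM], $\Omega_m$ is simple, with an eigenfunction $h_m$ that is positive where $R>0$. The same comparison shows that all eigenvalues of $L_n$ with $n>m$ exceed $\Omega_m$. Thus $d(\Omega_m)=1$.

**An invariant cone.** Let $\mathcal P\subset X$ be the closed cone of functions that are even in $\theta$ and nonincreasing on $[0,\pi/m]$. Put $\hat h=h_m\cos m\theta\in\mathcal P$.

For $h\in\mathcal P\setminus\{0\}$, the coefficient $\int h\cos m\theta\,d\theta$ is nonnegative and not identically zero. So, for $\Omega<\kappa$, both $\langle h,\hat h\rangle$ and $l(h):=\langle(\nu-\Omega)h,\hat h\rangle$ are positive. With $A$ as in (8),
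$$l(A(\Omega)h)=(\Omega_m-\Omega)\langle h,\hat h\rangle.\tag{11}$$
By (11) and (F4), the set
$$\mathcal S^+=\{(\Omega,u)\in\mathcal S:u\in\mathcal P\setminus\{0\}\}\cup\{(\Omega_m,0)\}$$
is closed in $\mathcal S$. Let $\mathcal C^+$ be its component through $(\Omega_m,0)$.

Let $u\in\mathcal P\setminus\{0\}$. In the wedge $W=\{0<\theta<\pi/m\}$, the distribution $\Delta\partial_\theta\psi_u=\partial_\theta\mathbf 1_{D_u}$ is nonpositive and nonzero. The function $\partial_\theta\psi_u$ is continuous, and it vanishes on $\partial W$ and at infinity. By the strong maximum principle, $\partial_\theta\psi_u>0$ in $W$. With (3), this gives the asserted strict monotonicity.

**Global continuation.** We follow the index argument of [Ra, Da]. Suppose $\inf_{\mathcal C^+}\sigma>0$. Choose a compact, relatively open $\mathcal Z\subset\mathcal S^+$ containing $\mathcal C^+$. Construct $T$ near $\mathcal Z$ as in Section 4, with $\mu=0$.

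For $u\in\mathcal P$, the function $v=T(\Omega,u)$ is even by uniqueness. Differentiating its defining equation gives
$$\partial_\theta v=-2(1+v)\,\frac{r^{-2}\partial_\theta\psi_u}{\omega_u-\Omega}\Big|_{r=R\sqrt{1+v}}\le0\qquad(0<\theta<\pi/m).$$
So $T$ preserves $\mathcal P$, and so does its linearization $1-A(\Omega)$.

For $\Omega\ne\Omega_m$ near $\Omega_m$, let $i(\Omega)$ be the fixed point index in $\mathcal P$ of the fixed point $0$. By (11), it can be computed from the linearization.

- If $\Omega<\Omega_m$, applying $l$ shows that $(1-s)h+sA(\Omega)h\ne0$ for $h\in\mathcal P\setminus\{0\}$ and $s\in[0,1]$. So $i(\Omega)=1$.
- If $\Omega>\Omega_m$, the equation $A(\Omega)h=s\hat h$ with $h\in\mathcal P$ and $s\ge0$ forces $h=0$ and $s=0$. So $i(\Omega)=0$.

For $\Omega\ne\Omega_m$, let $j(\Omega)$ be the total index of the slice $\mathcal Z_\Omega$, which is a compact isolated set of nonzero fixed points. By homotopy invariance, $j$ is locally constant on $\mathbb R\setminus\{\Omega_m\}$. It vanishes for large $|\Omega|$, so $j\equiv0$.

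Near $\Omega_m$, however, $i+j$ is the index over a fixed neighbourhood of $\mathcal Z_{\Omega_m}$. It therefore has the same value on both sides of $\Omega_m$. This is a contradiction.

**No return to small amplitude.** Let $(\Omega,u)\in\mathcal S^+$ be nontrivial, and put $g=-\partial_\theta u$. Differentiating the equation along rotations gives $(a_u-\Omega)g=\mathcal K_ug$.

By the method of images, on odd functions the quadratic form of $\mathcal K_u$ is an integral against the positive Dirichlet Green function of $W$. Also $g>0$ there wherever $R>0$. Write $h,h'$ and $g,g'$ for values at two points. The inequality $2hh'\le h^2g'/g+h'^2g/g'$ gives
$$\langle\mathcal K_uh,h\rangle\le\langle(a_u-\Omega)h,h\rangle\qquad\text{for odd }h\in X.$$
Take $h=h_m\sin m\theta$. Then $0<\Omega\le\langle N'(u)h,h\rangle/\langle h,h\rangle$, and the right side tends to $\Omega_m<\kappa$ as $u\to0$. Since $\mathcal S^+$ is closed in $\mathcal O$, $u\to0$ forces $\Omega\to\Omega_m$. ∎

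## 8. Regularity: proof of Theorem C

A solution satisfies
$$\Psi(\rho e^{i\theta},z)=c(z),\qquad\overline{\rho^2}=R(z)^2.\tag{12}$$
Near a section with $R>0$ we have $\partial_r\Psi>0$ on the boundary. The first equation then determines $\rho$ as a function of $(c,z,\theta)$ with $\partial_c\rho>0$, and the second determines $c$. By the implicit function theorem, $c$ and $\rho$ inherit any $C^k$ or $C^{k,\alpha}$ regularity, $k\ge1$, shared by $\Psi$ and $R^2$. They also inherit uniform bounds and $C^k$ convergence.

**Step 1: the boundary is $C^{1,\gamma}$ for some $\gamma>0$.** We know that $\Psi\in C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$. Put $b=a_u-\Omega>0$. Differentiating (12) for $|z|<1$ gives
$$\tfrac12b\,\partial_z(\rho^2)=c'-\Psi_z,\qquad c'\,\overline{1/b}=\tfrac12(R^2)'+\overline{\Psi_z/b}.\tag{13}$$
By (H), $(R^2)'=-2r_0r_0'/\sin\phi$ is $C^1$ in $\phi$ and nonzero at the poles. By (3), (5) and Proposition 2(i), $u$ and $b$ are Hölder continuous on $I\times\mathbb T$. Also $\Psi_z=0$ on the axis. So $c\in C^{1,\gamma}(I)$ and $c'(\pm1)\ne0$.

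Extend $c$ past $\pm1$. Near a pole, the equation $\Psi(x,z)=c(z)$ then defines a $C^{1,\gamma}$ graph over the $x$-plane. Locally this graph contains $\partial D_u$, and $\partial D_u$ projects onto a neighbourhood of $x=0$. So the two coincide, and $\partial D_u\in C^{1,\gamma}$.

The gradient $\nabla\psi_u$ is the single layer potential of the unit normal. Hence
$$\partial D_u\in C^{k-1,\alpha}\ \Longrightarrow\ \Psi\in C^{k,\alpha}(\overline{D_u})\qquad(k\ge2).\tag{14}$$
Whenever we use (14), we replace $\Psi$ outside $D_u$ by a $C^{k,\alpha}$ extension that is $m$-fold symmetric and vanishes on the axis.

**Step 2: the boundary is $C^2$.** Away from the poles this follows from (12) and (14). At the north pole use the variable $t=1-z$, and write the boundary as $t=g(x)$. The south pole is treated in the same way.

The horizontal Hessian of $\Psi$ at the pole is positive definite, since its value in the direction $e^{i\theta}$ is $b(1,\theta)$. As $\varepsilon\to0$:

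- $\varepsilon^{-2}\Psi(\varepsilon x,\varepsilon^2t)$ converges in $C^2_{\rm loc}$ to a positive definite quadratic form in $x$.
- $\varepsilon^{-2}R^2(\varepsilon^2t)$ converges in $C^2_{\rm loc}(0,\infty)$ to a positive multiple of $t$, because $(R^2)''=O(t^{-1/2})$.

Apply the implicit function theorem to the rescaled system (12). It shows that $\varepsilon^{-2}c(\varepsilon^2t)$ converges in $C^2_{\rm loc}(0,\infty)$ to a positive multiple of $t$. Hence $\varepsilon^{-2}g(\varepsilon x)$ converges in $C^2$ on annuli to a quadratic form. So $g$ is $C^2$ across $0$.

**Step 3: the parametrization.** Now $\Psi\in C^{2,\alpha}(\overline{D_u})$ for every $\alpha<1$. By (3) and (13), $\rho$ is Lipschitz in $(\phi,\theta)$. By (2), $(r^{-1}\nabla_x\Psi)(Y_u)$ is $C^\alpha$ in $(\phi,\theta)$. Therefore $b$, $\partial_\theta\rho$ and, by (13), $\partial_z(\rho^2)$ are $C^\alpha$ as well.

Near $\phi=0$, the positive function
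$$\frac{\rho^2}{\phi^2}=-\int_0^1\frac{\sin s\phi}{\phi}\,\partial_z(\rho^2)(\cos s\phi,\theta)\,ds$$
is $C^\alpha$, and similarly near $\pi$. Hence $\partial_\phi\rho=-\frac{\sin\phi}{2\rho}\partial_z(\rho^2)$ is $C^\alpha$.

**Step 4: smoothness.** Let $R^2\in C^\infty(I)$, and suppose $\Psi\in C^{k,\alpha}$ with $k\ge2$. By (14) and induction, it suffices to show that $\partial D_u\in C^{k,\alpha}$. Only the poles need an argument. The rescaled functions in Step 2 are now locally bounded in $C^{k,\alpha}$, uniformly in $\varepsilon$.

The Taylor polynomial of $\Psi$ of degree $k$ at the pole vanishes to second order on the axis. Apply the Morse lemma with parameter $t$ to this polynomial. We obtain smooth coordinates $(y,t)$ in which
$$\Psi=|y|^2+E(y,t),\qquad dx=j(y,t)\,dy .$$
Here $j>0$ is smooth, and $E\in C^{k,\alpha}$ has vanishing $k$-jet at the origin. By Step 2, the sections near the pole are polar graphs $|y|^2=s(t,\vartheta)$. On them $s=c(t)-E$.

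The $j$-weighted area of $\{|y|^2<c\}$ is a smooth even function of $\sqrt c$. By Whitney's theorem on even functions it is smooth in $(c,t)$, and its $c$-derivative is positive. So it equals $\pi R^2$ at $c=c_0(t)$, where $c_0$ is smooth, $c_0(0)=0$ and $c_0'(0)>0$.

The true section also has area $\pi R^2$. Subtracting the two areas gives
$$\int_0^{2\pi}\big(c(t)-c_0(t)-E\big)\,\tilde\jmath\;d\vartheta=0,$$
where $E$ is evaluated on the boundary, and $\tilde\jmath$ is the mean of $j(\sqrt{s'}e^{i\vartheta},t)$ over $s'$ between $c_0(t)$ and $s(t,\vartheta)$.

Rescale by $y=\varepsilon y'$ and $t=\varepsilon^2t'$, with $t'$ in a compact subset of $(0,\infty)$. In these variables $\tilde\jmath$ is bounded below and bounded in $C^{k,\alpha}$, while $E=O(\varepsilon^{k+\alpha})$ in $C^{k,\alpha}$. Hence $c-c_0=O(\varepsilon^{k+\alpha})$ in $C^{k,\alpha}$ too.

Write the boundary as $t=\tilde g(y)$. The function
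$$f(y):=c_0(\tilde g(y))-|y|^2=E(y,\tilde g(y))-(c-c_0)(\tilde g(y))$$
then satisfies $\|f(\varepsilon\,\cdot)\|_{C^{k,\alpha}(1\le|y|\le4)}\le C\varepsilon^{k+\alpha}$ for all small $\varepsilon$. So $f$ is $C^{k,\alpha}$ across $0$. Therefore $\tilde g=c_0^{-1}(|y|^2+f)$ is $C^{k,\alpha}$. ∎
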